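\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Sharp thresholds for STFT phase retrieval]{Sharp thresholds and Cheeger's constant for local stability in STFT phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alaifari, Pineau, Taylor and Wellershoff showed that the local stability constant of short-time Fourier transform phase retrieval is infinite on a dense set of signals. We find the degree of concentration at which this instability begins, and we characterize the stable signals. In every dimension and for every $1\le p<\infty$, local $L^p$-stability holds whenever the Bargmann transforms of the signal and the window are of exponential type. It fails for a generic signal as soon as the logarithm of its Bargmann transform may grow superlinearly. For Gabor phase retrieval in weighted Sobolev norms, the critical growth is $\exp(|z|\sqrt{\log|z|})$.

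For the Gaussian window we also prove that three properties are equivalent: a positive Cheeger constant, the absence of ripples at infinity, and local stability in a Wiener amalgam norm. A positive Cheeger constant is necessary for $L^p$-stability, and it is sufficient after an arbitrarily small loss of derivatives. An example shows that this loss cannot be zero.
\end{abstract}

\maketitle

\section{Introduction}

In ptychography, a window $\phi$ is moved across an unknown object $f$ and only the intensity of each diffraction pattern is recorded. The data is thus the modulus of the short-time Fourier transform (STFT)
\[
V_\phi f(x,\xi)=\int_{\R^d}f(t)\overline{\phi(t-x)}e^{-2\pi i t\cdot\xi}\,dt,
\]
and one wants to recover $f$ up to a unimodular constant. For many windows this is possible, but the recovery is never uniformly Lipschitz. This paper is about the signals at which it is Lipschitz.
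\medskip

We work in the Fock model. Put $z=\sqrt\pi(x-i\xi)\in\C^d$ and let $F$ and $\Phi$ be the Bargmann transforms of $f$ and $\phi$, which are entire functions. Up to a fixed unimodular factor, $V_\phi f$ equals
\[
VF(z)=\langle W_zF,\Phi\rangle,\qquad W_zF(w)=F(w+z)e^{-w\cdot\bar z-|z|^2/2},
\]
where the inner product is that of $L^2(\pi^{-d}e^{-|w|^2}dw)$. The Gaussian window is $\Phi=1$, and it gives the \emph{Gabor transform} $\G F=Fe^{-|z|^2/2}$. Let $\F^p$ be the space of entire $F$ with $\G F\in L^p$, which corresponds to the modulation space $M^p$. Let $\Sch$ be the image of the Schwartz class, and let $\E\subseteq\Sch$ consist of the entire functions of exponential type, $|F(z)|\le Ce^{A|z|}$. The class $\E$ (see \cite{Toft}) contains all finite linear combinations of time-frequency shifts of Hermite functions. Windows are always nonzero elements of $\Sch$. Throughout, $1\le p<\infty$, $1\le q\le\infty$ and $r,s\ge0$.

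\begin{definition}
Let $X$ be a norm on functions on $\C^d$. A signal $F\in\F^q$ is \emph{$X\to L^q$ stable} if there is a $C<\infty$ such that
\[
\inf_{|\lambda|=1}\|V(G-\lambda F)\|_{q}\le C\,\big\||VG|-|VF|\big\|_X\qquad\text{for all }G\in\F^q.
\]
Otherwise it is \emph{$X\to L^q$ unstable}.
\end{definition}

Besides $L^p$, we use the norms
\[
\|e\|_{L^p_r}=\|\langle z\rangle^re\|_p,\qquad
\|e\|_{W^{s,p}_r}=\|e\|_{L^p_r}+\|\langle D\rangle^se\|_p,\qquad
\|e\|_{A^p}=\|e^\sharp\|_p,
\]
where $e^\sharp(z)=\sup_{B(z,1)}|e|$. The Wiener amalgam norm $A^p$ is equivalent to the $L^p$ norm on the range of $V$. Hence $F\mapsto|VF|$ is Lipschitz from $\F^p$ to $A^p$, and measuring in $A^p$ costs neither regularity nor decay.

\subsection{History}
Phase retrieval by frames in infinite dimensions is never uniformly stable \cite{CCD,AG}, and the $L^2$-unstable signals are dense \cite{AAFG}. For the Gaussian window, stability on bounded domains was proved in \cite{ADGY}. Grohs and Rathmair \cite{GR1,GR2} then bounded the local stability constant, for weighted first-order Sobolev norms, in terms of the reciprocal of the \emph{Cheeger constant}
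\[
h(F)=\inf_S\frac{\int_{\partial S}|\G F|}{\int_S|\G F|}.
\]
Here $S$ ranges over the nonempty smooth open sets carrying at most half of the mass of $|\G F|$. We put $h(F)=0$ if $F\notin\F^1$.
\medskip

Rathmair conjectured that exponential decay of $\G F$ implies stability and $h(F)>0$. Alaifari, Pineau, Taylor and Wellershoff \cite{APTW} disproved this. By attaching ripples at infinity to a given signal, they obtained a dense set of $W^{s,p}_r\to L^q$ unstable signals for each choice of parameters with $s<1+\frac1p$. They also proved $H^1\to L^2$ stability at polynomials for $d=1$, and they pointed out that the bound of Grohs and Rathmair comes without a converse.
\medskip

The strongest result known to us in the natural norm is due to Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT}. For Hermite windows, they prove that every polynomial $F$ is $L^2\to L^2$ stable; see also \cite{BR}. F\"uhr and Getter \cite{FG} bound the $L^2$-stability constant from below by means of a different, kernel-based Cheeger constant, and they obtain an upper bound for real scalars.

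These works leave two questions. Where, between polynomials and exponential concentration, does instability begin? And does $h(F)>0$ characterize stability?

\subsection{Main results}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and increasing, with $\omega(t)/t\to\infty$ and $\omega(t)/t^2\to0$. Let $X_\omega\subseteq\Sch$ be the Banach space of entire $F$ with $F(z)e^{-\omega(|z|)}\to0$ at infinity, normed by $\sup|F|e^{-\omega(|z|)}$. Its elements satisfy $|\G F|\lesssim e^{-|z|^2/2+\omega(|z|)}$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

\begin{theorem}[Generic instabilities of minimal growth]\label{unstable}\leavevmode
\begin{enumerate}[(i)]
\item If $\Phi\in\E$, then a generic $F\in X_\omega$ is $A^p\to L^q$ unstable, and hence $L^p\to L^q$ unstable, for all $p,q$.
\item If $\Phi\in\E$ and $\omega(t)/(t\sqrt{\log t})\to\infty$, then a generic $F\in X_\omega$ is $L^p_r\to L^q$ unstable for all $p,q,r$. For the Gaussian window, it is $W^{s,p}_r\to L^q$ unstable for all $p,q,r$ and all $s<1+\frac1p$.
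\item For any window $\Phi\in\Sch$, a generic $F\in\Sch$ is $W^{s,p}_r\to L^q$ unstable for all $p,q,r$ and all $s<1+\frac1p$.
\end{enumerate}
\end{theorem}

Part (iii) is a Baire category version of the construction in \cite{APTW}. Parts (i) and (ii) need a new construction, and the next theorem shows that their growth conditions are optimal.

\begin{theorem}[Stability below the thresholds]\label{stable}
Let $\Phi\in\E$, let $F\ne0$ be entire, and put $M_F(t)=\max_{|z|\le t}|F|$.
\begin{enumerate}[(i)]
\item If $F\in\E$, then $F$ is $L^p\to L^p$ stable for every $p$.
\item If $\log M_F(t)=O(t\sqrt{\log t})$, then $F$ is $L^p_r\to L^p$ stable for all large $r$. If $\log M_F(t)=o(t\sqrt{\log t})$, this holds for all $r>0$.
\end{enumerate}
\end{theorem}

Part (i) extends the theorem of \cite{BDPRT} in the signal, the window and the exponent. Together, Theorems~\ref{unstable} and~\ref{stable} give the correct form of Rathmair's conjecture: the concentration that forces $L^p$-stability is $|\G F|\le e^{-|z|^2/2+O(|z|)}$.
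\medskip

We next characterize the stable signals. For general windows, stability can fail only if uniqueness fails at infinity.

\begin{theorem}\label{criterion}
Suppose that the ambiguity function $V\Phi$ is nonzero on a dense set, and let $0\ne F\in\F^1$. Then $F$ is $L^p\to L^p$ unstable if and only if there are $a_n\to\infty$ in $\C^d$, constants $c_n\neq0$ and $0\ne H\in\F^\infty$ such that
\begin{equation}\label{amb}
|V(c_nW_{a_n}F+H)|-|V(c_nW_{a_n}F)|\to0
\end{equation}
locally in measure. It is $A^p\to L^p$ unstable if and only if \eqref{amb} can be achieved locally uniformly. In particular, neither property depends on $p$.
\end{theorem}

For the Gaussian window, the second condition can be read off from the data.

\begin{definition}
A signal $F\neq0$ \emph{has ripples} if for every $L$ there is a point $a$ with $|a|>L$ and $\sup_{B(a,L)}|\G F|\le2|\G F(a)|$.
\end{definition}

\begin{theorem}[Cheeger's constant characterizes stability]\label{cheeger}
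For the Gaussian window and $0\ne F\in\F^p$, the following are equivalent.
\begin{enumerate}[(a)]
\item $h(F)>0$.
\item $F$ has no ripples.
\item $F$ is $A^p\to L^p$ stable.
\end{enumerate}
They imply that $\G F$ decays exponentially and that $F$ is $W^{s,p}_0\to L^p$ stable for every $s>0$.
\end{theorem}

In particular, every $L^p\to L^p$ stable signal has a positive Cheeger constant and is exponentially concentrated. One would like the converse, that is, the case $s=0$ of the last assertion. This is false.

\begin{theorem}\label{hidden}
For the Gaussian window in any dimension, there is an $F\in\Sch$ with $h(F)>0$ which is $L^p\to L^p$ unstable for every $p$.
\end{theorem}

\begin{remark}
In weighted norms, $h(F)>0$ is not necessary for stability. Take $\omega(t)=t\log^{1/4}(e+t)$. By Theorems~\ref{unstable}, \ref{stable} and~\ref{cheeger}, a generic $F\in X_\omega$ has $h(F)=0$ and is $L^p_r\to L^p$ stable for all $r>0$. Also, Theorem~\ref{cheeger} is special to the Gaussian window. For $d=1$, the signal $F=z$ is stable for the window $\Phi=z$, although $VF$ vanishes on the unit circle.
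\end{remark}

\begin{remark}
Our stability proofs use compactness. Unlike \cite{GR1,GR2}, they give no explicit bound for the stability constant. Unlike \cite{APTW}, we do not treat rough windows.
\end{remark}

\section{Instability: Ripples of minimal growth}

We begin with standard facts \cite[Chapters 3, 11, 12]{Gro}. Normalize $\langle\Phi,\Phi\rangle=1$. The covariance property reads
\begin{equation}\label{cov}
V(W_aF)(z)=e^{-i\im(z\cdot\bar a)}VF(z+a).
\end{equation}
The map $V$ sends $\Sch$ continuously to Schwartz functions. Its normalized adjoint $V^*$ maps $L^q$ to $\F^q$, and $V^*V=I$. The kernel of $VV^*$ is bounded by $k(z-w)$ with $k$ rapidly decreasing. Each of $|VF|$ and $|\G F|$ is bounded by the convolution of the other with a rapidly decreasing function. Hence $\|VF\|_\infty+\|VF\|_{A^p}\lesssim\|VF\|_p$. Moreover, by Montel's theorem, if the $|VH_n|$ have a common polynomial bound, then $H_n\to H$ and $VH_n\to VH$ locally uniformly along a subsequence.

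Let now $\Phi\in\E$ and $\Phi^*(\zeta)=\overline{\Phi(\bar\zeta)}$. Since $\langle G,\Phi\rangle=(\Phi^*(\partial)G)(0)$, we have
\[
VF(z)=e^{-|z|^2/2}\Psi_F(z,\bar z),\qquad \Psi_F(z,\zeta)=\sum_\beta\frac{\partial^\beta F(z)\,(\partial^\beta\Phi^*)(-\zeta)}{\beta!}.
\]
Cauchy's estimates give $|\partial^\beta\Phi^*(\zeta)|\le C^{|\beta|+1}e^{C|\zeta|}$. So $\Psi_F$ is entire on $\C^{2d}$, and for some $A=A(\Phi)$,
\begin{equation}\label{local}
|\Psi_F(z,\zeta)|\lesssim e^{A|\zeta|}\sup_{B(z,A)}|F|,\qquad |VF(z)|\lesssim\sup_{B(z,A)}|\G F|.
\end{equation}
The second bound is the first one for $W_zF$ at the origin.
\medskip

A ripple of radius $\ell$ will cost a growth of only $e^{8\ell|z|}$.

\begin{lemma}\label{block}
Let $\gamma$ be large and let $N$ be an integer with $\ell:=N/\sqrt\gamma\in[1,\log\gamma]$. There are a real number $a=(1+o(1))\sqrt\gamma$, an entire function $\varrho$ on $\C$, and a product
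\[
E(z)=\prod_{j=1}^N\Big(1-\frac z{z_j}\Big)e^{z/z_j}=\mathrm{const}\cdot e^{az}\big(1-\varrho(z-a)\big)
\]
with the following properties.
\begin{enumerate}
\item $|z_j-a|\le2\ell$, and $\sum1/z_j$ is real.
\item $|E(z)|\le e^{8\ell|z|}$, and $\sup_{|z|\le\gamma^{1/6}}|E-1|\to0$ as $\gamma\to\infty$.
\item $|\varrho(w)|\le2^{-N}$ for $|w|\le\ell/20$.
\item $|\varrho'|+|\varrho''|\le a^C(1+|\varrho|)$ on $\C$, with $C$ absolute.
\end{enumerate}
\end{lemma}

To handle derivatives, let $\Delta_ye(z)=e(z+y)+e(z-y)-2e(z)$ and
\[
[e]=\sup_{y\neq0}\big(|y|^{-1}\|\Delta_ye\|_\infty+|y|^{-2}\|\Delta_ye\|_1\big).
\]
The next lemma is a simple case of the boundedness of the modulus on Besov spaces \cite{BM}, combined with the Littlewood--Paley splitting used in \cite{APTW}.

\begin{lemma}\label{besov}
For $\Theta\in W^{2,1}\cap W^{1,\infty}$ we have $[\,|\Theta|\,]\lesssim\|\nabla\Theta\|_\infty+\|\nabla^2\Theta\|_1$. For $s<1+\frac1p$ there is a $\theta>0$ such that $\|\langle D\rangle^se\|_p\lesssim\|e\|_p^\theta(\|e\|_p+[e])^{1-\theta}$.
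\end{lemma}

We first deduce the theorem and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{unstable}]
Define increasing norms $\|\cdot\|_{(k)}$ as follows. In (i), use the $A^1$ norm. In (ii) and (iii), use $\|\langle z\rangle^ke\|_{A^1}$. In the Gaussian case of (ii) and in (iii), add to this the first $k$ members of a list of the norms $W^{s,p}_0$ with $s,p$ rational and $s<1+\frac1p$. By H\"older's inequality, each measurement norm in the theorem is dominated by some $\|\cdot\|_{(k)}$.

Let $U_k$ be the set of $F\in X_\omega$ for which some $G\in X_\omega$ satisfies
\[
\inf_{|\lambda|=1}\|V(G-\lambda F)\|_\infty>k\,\big\||VG|-|VF|\big\|_{(k)}.
\]
In (iii), replace $X_\omega$ by $\Sch$. By Lemma~\ref{besov}, $F\mapsto|VF|$ is continuous into $\|\cdot\|_{(k)}$, so $U_k$ is open. Every point of $\bigcap_kU_k$ has the asserted instabilities. It remains to show that $U_k$ is dense.
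\medskip

\emph{Parts (i) and (ii).} Polynomials are dense in $X_\omega$, since the Fej\'er means of $\theta\mapsto F(e^{i\theta}\cdot)$ converge in norm. Fix a polynomial $P\ne0$. Apply Lemma~\ref{block} with $\gamma\to\infty$ and the largest $N$ for which
\[
\ell\le\min\Big(\log\gamma,\ \tfrac1{16}\inf_{t\ge\gamma^{1/6}}\omega(t)/t\Big).
\]
Then $\ell\to\infty$, and in case (ii) $\ell^2/\log a\to\infty$. By property (2), $F(z)=P(z)E(z_1)$ tends to $P$ in $X_\omega$. We show that $F\in U_k$ for large $\gamma$.

Identify $a$ with $(a,0,\dots,0)$. Let $m$ be the degree of $P$ in $z_1$ and put $P_a=a^{-m}P(\cdot+a)$. As $a\to\infty$, $P_a$ converges to a nonzero polynomial. With $\varrho=\varrho(w_1)$ we have $W_aF=cP_a(1-\varrho)$, where $c\to0$ because $F$ is bounded in $X_\omega$. Define $G\in\E$ by $W_aG=-cP_a(1+\varrho)$. After translating by $a$ and dividing by $c$, we must compare
\[
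F_*=P_a-P_a\varrho\quad\text{and}\quad G_*=F_*-2P_a=-P_a-P_a\varrho .
\]

First, $\|V(G_*-\lambda F_*)\|_\infty\gtrsim1$ uniformly in $|\lambda|=1$. If $|1-\lambda|\ge1$, this holds because $\|VF_*\|_\infty=\|VF\|_\infty/|c|\to\infty$. Otherwise $|1+\lambda|\ge1$, and $V(G_*-\lambda F_*)=-(1+\lambda)VP_a+o(1)$ on bounded sets, by property (3) and \eqref{local}.

Second, $e=|VG_*|-|VF_*|$ satisfies $|e|\le2\min(|VP_a|,|V(P_a\varrho)|)$. Use the second entry for $|w|\le\ell/20-A$ and the first one elsewhere. Since $N\ge\ell^2$, property (3) and \eqref{local} give an absolute $\delta>0$ with
\[
|e(w)|\lesssim e^{-\delta\ell^2}e^{-|w|^2/8}.
\]
Thus $\|\langle w+a\rangle^ke\|_{A^1}\lesssim a^ke^{-\delta\ell^2}$. This proves (i) and the first half of (ii).

For the Gaussian window, $e=|\G P_a|\,\Lambda(\varrho)$, where
\[
\Lambda(\mu)=|\mu+1|-|\mu-1|.
\]
Choose $\chi\in C_c^\infty(\C)$ with $0\le\chi\le1$ and $\chi=1$ on $|\mu|\le2$. Then $\Lambda=|\sigma_1|-|\sigma_2|+|\sigma_3|-|\sigma_4|$ with
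\[
\sigma_1=(\mu+1)\chi,\quad\sigma_2=(\mu-1)\chi,\quad\sigma_3=2+(1-\chi)\Lambda,\quad\sigma_4=2.
\]
Each $\sigma_j$ satisfies $|\nabla^i\sigma_j|\lesssim(1+|\mu|)^{-i}$ for $i\le2$. By property (4), the first two derivatives of $\sigma_j(\varrho)$ are $O(a^{2C})$. Lemma~\ref{besov}, applied to $\Theta=\sigma_j(\varrho)\G P_a$, gives $[e]\lesssim a^{2C}$. It follows that $\|\langle D\rangle^se\|_p\lesssim a^{2C}e^{-\theta\delta\ell^2}\to0$, which proves (ii).
\medskip

\emph{Part (iii).} Fix $0\neq F\in\Sch$ and a neighborhood of $F$. For $j$ large enough, $F_\pm=F\pm a^{-j}W_{-a}1$ lies in this neighborhood for all large $a$. The function $|VF_+|-|VF_-|$ is $O(a^{-i}\langle z\rangle^{-i})$ for every $i$, and its seminorm $[\,\cdot\,]$ is bounded. So its $\|\cdot\|_{(k)}$ norm is $O(a^{-i})$ for every $i$. The two cases for $\lambda$ used above give $\|V(F_--\lambda F_+)\|_\infty\gtrsim a^{-j}$. Hence $F_+\in U_k$ for large $a$.
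\end{proof}

\begin{proof}[Proof of Lemma~\ref{block}]
Write $T(\zeta)=\sum_{k\le N}\zeta^k/k!=e^\zeta(1-\rho(\zeta))$. Then $\rho(0)=0$ and $\rho'=\zeta^Ne^{-\zeta}/N!$. By the Enestr\"om--Kakeya theorem, the zeros $\zeta_j$ of $T$ satisfy $|\zeta_j|\le N$. Put
\[
\kappa=\sum_j\frac1{\gamma+\zeta_j},\qquad\alpha=\sqrt{\frac\gamma{1+\kappa}},\qquad a=\frac\gamma\alpha,\qquad z_j=a+\frac{\zeta_j}\alpha .
\]
The number $\kappa$ is real and tends to $0$, and $\sum1/z_j=\alpha\kappa=a-\alpha$. Therefore $E(z)=e^{(a-\alpha)z}T(\alpha(z-a))/T(-\gamma)$, which has the required form with $\varrho(w)=\rho(\alpha w)$. Property (1) is clear. For (2), use $N\le2\ell a$ and $|z_j|\ge a/2$, together with $|(1-x)e^x|\le e^{2|x|}$ and $\log((1-x)e^x)=O(|x|^2)$ near $0$. For (3), note that $|\rho(\zeta)|\le|\zeta|^{N+1}e^{|\zeta|}/(N+1)!\le2^{-N}$ when $|\zeta|\le N/10$.

For (4), let $M=N+1$. We claim that $|\rho'|\le4M^3(1+|\rho|)$. We may assume $|\rho'(\zeta)|>1$, which by Stirling's formula forces $|\zeta|\ge1$ and $|\zeta-M|\ge1$. If $1=b_0\ge b_1\ge\dots\ge0$ is summable and $|x|\le1$, then
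\[
\re\Big((1-x)\sum_{k\ge0}b_kx^k\Big)=\sum_{k\ge1}(b_{k-1}-b_k)\re(1-x^k)\ge\tfrac12(1-b_1)|1-x|^2.
\]
Hence $|\sum b_kx^k|\ge\frac12(1-b_1)|1-x|$. Apply this with $x=\zeta/M$ if $|\zeta|\le M$, and with $x=M/\zeta$ otherwise, to the respective series
\[
\frac\rho{\rho'}=\frac\zeta M\sum_{k\ge0}\frac{\zeta^k}{(M+1)\cdots(M+k)},\qquad
\frac{1-\rho}{\rho'}=\sum_{k=0}^N\frac{N(N-1)\cdots(N-k+1)}{\zeta^k}.
\]
In both cases $1-b_1$ and $|1-x|$ are at least $1/(M+1)$, and the claim follows. It shows that $1+|\rho|$ varies by a bounded factor on discs of radius $M^{-3}$. Cauchy's estimate then gives $|\rho''|\lesssim M^6(1+|\rho|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{besov}]
The triangle inequality gives $\Delta_y|\Theta|\ge-|\Delta_y\Theta|$. Since $\Delta_y|\Theta|$ has integral zero, its $L^1$ norm is at most $2\|\Delta_y\Theta\|_1\lesssim|y|^2\|\nabla^2\Theta\|_1$. The $L^\infty$ bound is immediate.

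H\"older's inequality gives $\|\Delta_ye\|_p\le|y|^{1+1/p}[e]$. Littlewood--Paley kernels are even and have mean zero, so the piece of $e$ at frequency $2^j$ has $L^p$ norm $\lesssim\min(\|e\|_p,2^{-j(1+1/p)}[e])$. Multiply by $2^{js}$ and sum.
\end{proof}

\section{Stability: Localization at infinity and exponential type}

\subsection{Localizing an instability}
We use concentration-compactness \cite{Lions}, in the spirit of the limit operator method \cite{RRS}. Put $\nu=2d+1$.

\begin{lemma}\label{select}
Let $u_n\ge0$ be bounded continuous functions with $\|u_n\|_p=1$ and $u_n\to0$ locally uniformly. Let $v_n\ge0$ satisfy $\|v_n\|_p\to0$. Then there are $a_n\to\infty$ and $\epsilon_n\to0$ such that $u_n(a_n)>0$ and
\[
u_n(a_n+z)\le(1+\epsilon_n|z|)^\nu u_n(a_n),\qquad\|(1+|z|)^{-\nu}v_n(a_n+z)\|_p=o(u_n(a_n)).
\]
\end{lemma}

\begin{proof}
Add $u_n^\sharp\mathbf1_{B(0,R_n)}$ to $v_n$, where $R_n\to\infty$ so slowly that still $\|v_n\|_p\to0$. Let $\eta(z)=(1+\epsilon_n|z|)^{-\nu}$, where $\epsilon_n\in(0,1]$ tends to zero so slowly that $\delta_n=\|\eta\|_p\|v_n\|_p\to0$. Note that $\eta(z+w)\ge\eta(z)\eta(w)$.

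The function $I(b)=\|\eta\,v_n(b+\cdot)\|_p$ has $\|I\|_p=\delta_n$. So there is a $b$ with $u_n(b)>0$ and $I(b)\le\delta_nu_n(b)$. Let $a_n$ maximize $u_n(a)\eta(a-b)$. Maximality gives the first inequality. The second follows from
\[
\eta(a_n-b)I(a_n)\le I(b)\le\delta_nu_n(b)\le\delta_nu_n(a_n)\eta(a_n-b).
\]
Finally, $|a_n|\ge R_n-1$ for large $n$, since otherwise $v_n\ge u_n(a_n)$ on $B(a_n,1)$.
\end{proof}

Let $\M e$ denote one of $|e|$, $e^\sharp$ and, for $0<\sigma<1$,
\[
\M_\sigma e(z)=|e(z)|+\Big(\int_{|y|<1}\frac{|e(z+y)-e(z)|^p}{|y|^{2d+\sigma p}}\,dy\Big)^{1/p}.
\]
The first step of the next proof is the local reduction of \cite[Section 2]{BDPRT}.

\begin{proposition}\label{blowup}
Let $\Phi$ and $F$ be as in Theorem~\ref{criterion}. Suppose that $F$ is $X\to L^p$ unstable for $\|e\|_X=\|\langle z\rangle^r\M e\|_p$. Then there are $a_n\to\infty$, $c_n>0$ and $H_n\in\F^p$ such that, with $F_n=c_nW_{a_n}F$ and $e_n=|V(F_n+H_n)|-|VF_n|$,
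\begin{gather}
|VH_n(0)|=1,\qquad|VH_n(z)|\le(1+|z|)^\nu,\label{good}\\
\|(1+|z|)^{-\nu}\langle z+a_n\rangle^r\M e_n\|_p\to0.\label{small}
\end{gather}
Moreover, $H_n\to H$ and $VH_n\to VH$ locally uniformly for some $0\ne H\in\F^\infty$.
\end{proposition}

\begin{proof}
For $K\in\F^\infty$, the Fourier transform of $VK\,\overline{VF}$ is a constant multiple of $\langle W_zK,F\rangle\overline{V\Phi(z)}$, up to a linear change of variables. The continuous function $\langle W_zK,F\rangle$ determines the rank-one operator $K\otimes F$. Hence $|VK|=|VF|$ implies $K=\lambda F$ with $|\lambda|=1$, and $\re(VK\,\overline{VF})=0$ implies $K\in i\R F$.

Choose $G_n\in\F^p$ with $t_n=\min_{|\lambda|=1}\|V(G_n-\lambda F)\|_p>0$ and $\||VG_n|-|VF|\|_X=o(t_n)$. After a rotation, $G_n=F+t_nK_n$ with $\|VK_n\|_p=1$. Since $t_n\le2\|VF\|_p+o(t_n)$, we may assume that $t_n\to t<\infty$ and that $VK_n\to VK$ locally uniformly.

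If $t>0$, then $|V(F+tK)|=|VF|$, so $VG_n\to\lambda VF$ pointwise. The $L^p$ norms converge as well, so the convergence holds in $L^p$. This contradicts $t>0$.

Thus $t=0$. Dividing $|VG_n|-|VF|$ by $t_n$ and passing to the limit gives $\re(VK\,\overline{VF})=0$. So $K=i\beta F$ with $\beta\in\R$. Testing the minimality of $t_n$ with $\lambda=e^{i\beta t_n}$ gives $\|V(K_n-K)\|_p\ge1-o(1)$. On the other hand, $\|V(K_n-K)\|_p^p\to1-\|VK\|_p^p$ by the Brezis--Lieb lemma \cite{BL}. Hence $K=0$.

Now apply Lemma~\ref{select} to $u_n=|VK_n|$ and $v_n=t_n^{-1}\langle z\rangle^r\M(|VG_n|-|VF|)$. Put $H_n=W_{a_n}K_n/u_n(a_n)$ and $c_n=1/(t_nu_n(a_n))$. This gives \eqref{good} and \eqref{small}. Since $\epsilon_n\to0$, a subsequential limit $H$ satisfies $|VH|\le|VH(0)|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
If $F$ is unstable, apply Proposition~\ref{blowup} with $r=0$ and $\M e=|e|$ or $\M e=e^\sharp$, and replace $H_n$ by $H$.

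For the converse, we only use $F\in\F^p$. We truncate $H$ by a commutator estimate; compare the lower bound in \cite{FG}. Let $m(t)=\|VH\|_{L^p(B(0,t))}$, which is $O(t^{2d/p})$. For large $T$, let $t_0$ maximize $m(t)(T+t)^{-\nu}$. Then
\begin{equation}\label{folner}
m(t_0+t)\le(1+t/T)^\nu m(t_0)\qquad(t\ge0).
\end{equation}
Put $R=t_0+\sqrt T$, $\chi=\mathbf1_{B(0,R)}$, $H_R=V^*(\chi VH)$ and $\mathcal R=VH_R-\chi VH$. Since $VV^*$ fixes $VH$,
\[
|\mathcal R(z)|\le\int k(z-w)|\chi(w)-\chi(z)||VH(w)|\,dw .
\]
Minkowski's inequality therefore gives
\[
\|\mathcal R\|_{A^p}\le\int k^\sharp(y)\,\|VH\|_{L^p(\{||w|-R|\le|y|+1\})}\,dy.
\]
By \eqref{folner}, the inner norm is $o(m(t_0))$ as $T\to\infty$ for $|y|+1\le\sqrt T$, and it is always at most $(3+|y|)^\nu m(t_0)$. Hence $\|\mathcal R\|_{A^p}=o(m(R))$, and so $\|\mathcal R\|_{A^p}=o(\|VH_R\|_p)$.

Fix $T$, let $F_n=c_nW_{a_n}F$, and let $e_n$ be the left side of \eqref{amb}. Then $|e_n|\le|VH|$ and
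\[
\big||V(F_n+H_R)|-|VF_n|\big|\le\chi|e_n|+|\mathcal R|.
\]
Here $\chi e_n\to0$ in $L^p$, respectively in $A^p$. On the other hand,
\[
\liminf_n\ \inf_{\mu\in\C}\|V(H_R-\mu W_{a_n}F)\|_p\ge\|VH_R\|_p.
\]
Indeed, only bounded $\mu$ matter, and $V(W_{a_n}F)\to0$ in $L^p_{\rm loc}$. Thus the competitors $F+c_n^{-1}W_{-a_n}H_R$ violate any given stability constant, once first $T$ and then $n$ are large.
\end{proof}

\subsection{Exponential type}
By \eqref{cov}, translation by $a$ introduces a phase of frequency $|a|$. We show that a slowly growing function cannot cancel it on a large cube. Rapid oscillation is also the mechanism behind the circle estimates of \cite{BDPRT}. We need a standard Remez-type lemma (compare \cite{Bru}). Let $D_t$ be the closed polydisc of polyradius $t$ about the origin.

\begin{lemma}\label{remez}
Let $\Psi$ be entire on $\C^n$, with $|\Psi|\le1$ on $D_4$ and $\max_{D_1}|\Psi|\ge e^{-J}$. For $x'\in[-1,1]^{n-1}$, let $\mathrm{Var}(x')$ be the total variation of $x_1\mapsto\Psi/|\Psi|(x_1,x')$ on $[-1,1]$. Then
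\[
\int_{[-1,1]^n}\log\frac1{|\Psi|}\lesssim_nJ,\qquad\int_{[-1,1]^{n-1}}\mathrm{Var}(x')\,dx'\lesssim_nJ.
\]
\end{lemma}

\begin{proof}
If $v\le0$ is subharmonic on the disc of radius $4$, then $\int_{-1}^1|v|\lesssim|v(\zeta)|$ for every $|\zeta|\le1$. This holds for harmonic $v$ by Harnack's inequality. It holds for Green's function uniformly in the pole, and hence in general by the Riesz decomposition. Applying it in each variable in turn gives the first bound.

Fix a real point $(x_1,x')$ of the cube and put $\beta=\log(1/|\Psi(x_1,x')|)$. By Jensen's formula, $\Psi(\cdot,x')$ has $O(\beta)$ zeros in the disc of radius $3$. Write it there as a Blaschke product times $e^g$, so that $\re g\le0$ and $\re g(x_1)\ge-\beta$. Then $|g'|\lesssim\beta$ on $[-1,1]$, and each Blaschke factor contributes at most $2\pi$ to the variation. Thus $\mathrm{Var}(x')\lesssim\beta$, and integration gives the second bound.
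\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The function $V\Phi$ is real-analytic and not identically zero, so Proposition~\ref{blowup} applies. Suppose that $F$ is $L^p_r\to L^p$ unstable, and take the resulting sequences with $\M e=|e|$. For large $n$, put
\[
R=|a_n|,\qquad\tau=1+R^{-1}\log^+M_F(20dR),\qquad L=C_1\tau.
\]
The constant $C_1$ is chosen below. Note that $L^2=O(\log R)$. Choose real orthonormal coordinates $x$ on $\C^d$ with $\im(z\cdot\bar a_n)=Rx_1$. The functions
\[
\Psi_1(x)=\Psi_F(a_n+z,\bar a_n+\bar z),\qquad\Psi_2(x)=\Psi_{H_n}(z,\bar z)
\]
extend to entire functions of $x\in\C^{2d}$. Up to positive factors, $VF_n=e^{-iRx_1}\Psi_1$ and $VH_n=\Psi_2$. Let $M_j(t)=\max_{D_t}|\Psi_j|$.

By \eqref{good} and \eqref{local}, $M_2(L)\ge1$ and $M_2(4L)\le e^{CL^2}$. The polydisc $D_{2R}$ contains the real point for which $a_n+z$ is a fixed point with $VF\neq0$. So $M_1(2R)\gtrsim1$, while \eqref{local} gives $M_1(8R)\le e^{CR\tau}$. Since $\log M_1$ is convex in $\log t$,
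\[
\frac{M_1(4L)}{M_1(L)}\le\frac{M_1(8R)}{M_1(2R)}\le e^{CR\tau}.
\]

Let $Q=[-L,L]^{2d}$ and $U=\Psi_1\overline{\Psi_2}/|\Psi_1\Psi_2|$. By Lemma~\ref{remez}, rescaled by $L$, the variation of $U$ along the $x_1$-segments of $Q$ is on average at most $C(R\tau+L^2)\le C_2R\tau$. Here $C_2$ does not depend on $C_1$, provided that $n$ is large.

Each segment contains $\lfloor LR/\pi\rfloor$ disjoint intervals of length $2\pi/R$. If $C_1\ge200C_2$, then on average at most $LR/20$ of them carry a variation larger than $1/10$. On a third of each remaining interval, $\re(e^{-iRx_1}U)\ge2/5$. So this inequality holds on at least a quarter of $Q$.

By Lemma~\ref{remez} and Chebyshev's inequality, $|VH_n|\ge e^{-CL^2}$ outside an eighth of $Q$. Hence, on at least an eighth of $Q$,
\[
e_n\ge\frac{\re(VF_n\overline{VH_n})}{|VF_n|}\ge\tfrac25|VH_n|\ge\tfrac25e^{-CL^2}.
\]
It follows that the norm in \eqref{small} is $\gtrsim R^re^{-C\tau^2}$. This does not tend to zero if $\tau$ is bounded and $r=0$, if $\tau^2=O(\log R)$ and $r$ is large, or if $\tau^2=o(\log R)$ and $r>0$. Each case contradicts \eqref{small}.
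\end{proof}

\section{Cheeger's constant: Visible and hidden ripples}

From now on $\Phi=1$ and $u=|\G F|$. The signal $F$ has ripples if and only if there are $a_n\to\infty$ and constants $c_n$ with
\begin{equation}\label{ripple}
c_nW_{a_n}F\to H\quad\text{locally uniformly, where }0\ne H\in\F^\infty.
\end{equation}
One direction is Montel's theorem. For the other, use the points $a_n+b$, where $|\G H(b)|>\frac23\|\G H\|_\infty$.

If $F$ has no ripples, then for some $L$ we can double $u$ by a step of length at most $L$ from any point outside $\overline{B(0,L)}$. Iterating gives $u(z)\le2^{1-|z|/L}\|u\|_\infty$. So $u$ decays exponentially and $F\in\F^1$.

\subsection{Ripples and stability}
Recall that $\Lambda(\mu)=|\mu+1|-|\mu-1|$. The next lemma shows that any positive amount of smoothness upgrades convergence in measure to uniform convergence. Its proof uses a maximum-point selection as in Wiman--Valiron theory.

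\begin{lemma}\label{normal}
Let $0<\sigma<1$ and let $m_n$ be holomorphic on $B(0,4)\subseteq\C^d$. Suppose that $g_n=\Lambda(m_n)$ tends to $0$ in $L^1$, and that $\|g_n(\cdot+y)-g_n\|_{L^1(B(0,3))}\le C|y|^\sigma$ for $|y|<\frac12$. Then $g_n\to0$ uniformly on $B(0,1)$.
\end{lemma}

\begin{proof}
We may pass to subsequences. Note that $\Lambda(\mu)=2\cos(\arg\mu)+o(1)$ as $\mu\to\infty$. Put $M_n(t)=\max(1,\sup_{|z|\le t}|m_n|)$ and $T_n(t)=\log(M_n(t)/M_n(1))$.

Suppose first that $T_n(2)$ is bounded, so that $m_n/M_n(1)\to m$ locally uniformly on $B(0,2)$. If $M_n(1)$ is bounded, then $g_n$ converges locally uniformly, and the limit must be $0$. If $M_n(1)\to\infty$, then $m\not\equiv0$ and $\re m=0$. So $m$ is a nonzero imaginary constant, and the conclusion again follows.

We now rule out $T_n(2)\to\infty$. Let $K=2d/\sigma$, and let $t_n\in(1,3)$ maximize $(3-t)^KT_n(t)$ on $[0,3]$. Put $A_n=T_n(t_n)$ and $\rho_n=(3-t_n)/2$, so that $\rho_n^KA_n\to\infty$. Choose $b_n$ with $|b_n|=t_n$ and $|m_n(b_n)|=M_n(t_n)$. On the unit ball, define
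\[
\mu_n(w)=m_n(b_n+\rho_nw),\qquad v_n=A_n^{-1}\log|\mu_n/M_n(1)|.
\]
Then $v_n(0)=1$ and $v_n\le2^K$. Also $v_n\le\theta:=(8/9)^K$ on the ball of radius $\frac14$ centered at $-b_n/(2t_n)$.

A sequence of subharmonic functions that is bounded above, and bounded below at one point, has a subsequence converging in $W^{1,1}_{\rm loc}$ to a subharmonic $v\ge\limsup v_n$ \cite[Theorems 3.2.12 and 3.2.13]{Hor}. Here $v(0)\ge1$, and $v\le\theta$ on a ball. So $\{v>\theta,\ \nabla v\ne0\}$ has positive measure. On this set, $|\mu_n|\to\infty$ in measure. For fixed $y\in\C^d$,
\[
\frac{\mu_n(w+y/A_n)}{\mu_n(w)}=\exp\int_0^12y\cdot\partial v_n(w+ty/A_n)\,dt\longrightarrow e^{2y\cdot\partial v(w)}
\]
locally in measure. Choose $y$ so that $\alpha=\im(2y\cdot\partial v)\notin\pi\Z$ on a subset of positive measure. On that subset,
\[
\Lambda(\mu_n(w\pm y/A_n))-\Lambda(\mu_n(w))=2\cos(\arg\mu_n\pm\alpha)-2\cos(\arg\mu_n)+o(1)
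\]
in measure. For $\alpha\notin\pi\Z$, the quantity $\max_\pm|\cos(t\pm\alpha)-\cos t|$ is bounded below uniformly in $t$. But by hypothesis, the left sides have $L^1$ norm $\lesssim\rho_n^{-2d}A_n^{-\sigma}=(\rho_n^KA_n)^{-\sigma}\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cheeger}: the stability assertions]
If \eqref{ripple} holds, then \eqref{amb} holds locally uniformly with $-2H$ in place of $H$. The converse part of the proof of Theorem~\ref{criterion} then shows that $F$ is $A^p\to L^p$ unstable. Thus (c) implies (b).

Now let $F$ have no ripples, and suppose that it is $A^p\to L^p$ or $W^{s,p}_0\to L^p$ unstable. Apply Proposition~\ref{blowup} with $r=0$. Take $\M e=e^\sharp$ in the first case. In the second, take $\M_\sigma$ with $\sigma<\min(s,1)$, so that $\|\M_\sigma e\|_p\lesssim\|e\|_{W^{s,p}_0}$. The set $\Omega=\{H\neq0\}$ is connected. On its compact subsets, for large $n$,
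\[
m_n=1+2F_n/H_n\quad\text{satisfies}\quad\Lambda(m_n)=2e_n/|\G H_n|.
\]
We claim that $\Lambda(m_n)\to0$ locally uniformly on $\Omega$. In the first case this is immediate from \eqref{small}. In the second, $1/|\G H_n|$ is locally bounded in $C^1$, so $\Lambda(m_n)\to0$ in the local Slobodeckij space $W^{\sigma,p}$. This implies the hypotheses of Lemma~\ref{normal} on small balls, after rescaling.

Since $|\Lambda|=2$ on the real rays $|\mu|\ge1$, the function $\zeta_n=\arcsin m_n$ is holomorphic on any given relatively compact open subset of $\Omega$ for large $n$. We have the identity
\[
\Lambda(\sin\zeta)=2\sin(\re\zeta).
\]
It shows that $\re\zeta_n\to0$. As $\Omega$ is connected, there are real constants $y_n$ with $\zeta_n-iy_n\to0$ locally uniformly. Since $|i\sinh y_n-1|=\cosh y_n$, we obtain
\[
2F_n/H_n=\sin\zeta_n-1=(i\sinh y_n-1)(1+o(1)).
\]
So suitable multiples of $F_n$ converge to $H$ locally uniformly on $\Omega$, and hence on $\C^d$ by the maximum principle. This is \eqref{ripple}, a contradiction.
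\end{proof}

\subsection{Ripples and Cheeger's constant}
We use the following compactness fact.

\smallskip\noindent
(C) \emph{If $g_n$ is bounded in $L^1_{\rm loc}$ and the measures $\bar\partial g_n$ tend to zero in mass on compact sets, then a subsequence converges in $L^1_{\rm loc}$ to a holomorphic function.}
\smallskip

Indeed, for a cutoff $\chi$, the function $\chi g_n$ is the convolution of $\bar\partial(\chi g_n)$ with a fixed locally integrable kernel. So the Riesz--Kolmogorov criterion applies.

\begin{lemma}\label{cut}
Let $F_n$ be entire and let $S_n$ be smooth open sets. Suppose that $\int_{\partial S_n\cap B(0,R)}|F_n|\to0$ for every $R$, and that $\mathbf1_{S_n}F_n\to H$ in $L^1_{\rm loc}$ with $H\not\equiv0$ entire. Then $F_n\to H$ locally uniformly.
\end{lemma}

\begin{proof}
Along a subsequence, $\mathbf1_{S_n}\to1$ almost everywhere. So it suffices to show that $F_n$ is locally bounded. If it is not, we may translate and assume that $|F_n(0)|\to\infty$.

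Consider the projection of $\{1<|z|<4\}$ onto the space of complex lines through $0$. By Fubini's theorem, the coarea formula and Sard's theorem, along a subsequence the hypotheses hold in this annulus on almost every line, which moreover meets each $\partial S_n$ transversally there. We choose such a line on which $H\not\equiv0$. This reduces the proof to $d=1$.

Choose $r_n\in(1,2)$ and $r_n'\in(3,4)$ so that the circles with these radii are transversal to $\partial S_n$, and so that the integrals of $\mathbf1_{S_n}|F_n|$ over them are bounded. The set $U_n=S_n\cap\{r_n<|z|<r_n'\}$ is bounded by finitely many piecewise smooth Jordan curves, and $\int_{\partial U_n}|F_n|\le C$. If one of these curves encloses $0$, Cauchy's formula gives $|F_n(0)|\le C$. So for large $n$ none of them does, and $\sqrt z$ has a holomorphic branch on $U_n$.

By (C), a subsequence of $\mathbf1_{U_n}F_n\sqrt z$ converges on $\{2<|z|<3\}$ to a holomorphic function $K$. Then $K^2=zH^2$. Along a circle free of zeros of $H$, the left side has even winding number and the right side has odd winding number. This is a contradiction.
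\end{proof}

\begin{proof}[Proof of Theorem~\ref{cheeger}: equivalence of (a) and (b)]
We may assume $F\in\F^1$. Suppose that \eqref{ripple} holds. The balls $B(a_n,R)$ are admissible for large $n$, so $h(F)\le m'(R)/m(R)$, where $m(R)=\int_{B(0,R)}|\G H|$. Since $m$ grows at most polynomially, $h(F)=0$.

Conversely, let $S_n$ be admissible sets with $\int_{\partial S_n}u=o(m_n)$, where $m_n=\int_{S_n}u$. By (C), we may assume that $\mathbf1_{S_n}F/m_n$ converges in $L^1_{\rm loc}$ and almost everywhere. The gradient of $\mathbf1_{S_n}/m_n$ tends to zero locally on the connected set $\{F\ne0\}$, so the limit is $cF$ for a constant $c$. If $c\ne0$, then $\mathbf1_{S_n}\to1$ almost everywhere, which contradicts $m_n\le\frac12\int u$. Thus $c=0$.

We can therefore apply Lemma~\ref{select}, with $p=1$, to
\[
u_n(z)=\frac1{m_n|B(0,1)|}\int_{S_n\cap B(z,1)}u,\qquad v_n(z)=\frac1{m_n}\int_{\partial S_n\cap B(z,1)}u.
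\]
This yields $a_n\to\infty$, $F_n=c_nW_{a_n}F$ and $S_n'=S_n-a_n$ such that
\[
\int_{S_n'\cap B(z,1)}|\G F_n|\le(1+\epsilon_n|z|)^\nu,
\]
with equality at $z=0$, and $\int_{\partial S_n'\cap B(0,R)}|F_n|\to0$ for every $R$. By (C), a subsequence of $\mathbf1_{S_n'}F_n$ converges to an entire function $H\not\equiv0$. The integrals of $|\G H|$ over unit balls are at most $1$, so $H\in\F^\infty$. Lemma~\ref{cut} now gives \eqref{ripple}.
\end{proof}

\subsection{Hidden ripples}
The $L^p$ norm does not see thin sets. We use Runge's theorem to cover each ripple by thin ridges, which destroy \eqref{ripple} but preserve \eqref{amb} in measure.

\begin{proof}[Proof of Theorem~\ref{hidden}]
Let first $d=1$. We construct functions $F_n=p_n(z)e^{B_nz}$, with $p_n$ a polynomial and $B_n$ real, starting from $F_0=1$ and $a_0=1$. Given $F_{n-1}$, put $L_n=20(n+|B_{n-1}|)$. Let $\Pi$ be a polynomial whose zeros are the points of $\Z+i\Z$ in $B(0,2^{n+7}L_n)$, each of order $n$. The compact set
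\[
K_n=\{w:|w|\le L_n,\ \dist(\im w,\Z)\ge1/(4n)\}
\]
has connected complement. Approximating $1/\Pi$ on $K_n$ by Runge's theorem, we find a polynomial multiple $Q_n$ of $\Pi$ with $|Q_n-1|\le1/(2n)$ on $K_n$.

Take $E_n$ and $a_n$ from Lemma~\ref{block}, with $\ell\in[L_n,2L_n]$ and $\gamma$ large, and set
\[
F_n(z)=F_{n-1}(z)\,E_n(z)\,\frac{Q_n(z-a_n)}{Q_n(-a_n)}.
\]
As $\gamma\to\infty$, the quotient $F_n/F_{n-1}$ tends to $1$ locally uniformly and is bounded by a fixed $Ce^{C|z|}$. So we can choose $\gamma$ such that:
\begin{enumerate}
\item $\|F_n-F_{n-1}\|_{X_\omega}\le2^{-n}$, where $\omega(t)=t^{3/2}$;
\item $|F_n/F_{n-1}-1|\le2^{-n}$ on $B(0,2a_{n-1})$;
\item $a_n\ge\max(2a_{n-1},\,2^{n+8}L_n,\,2^n\deg Q_n)$, and all zeros of $F_n/F_{n-1}$ have modulus at least $a_n/2$;
\item $|p_{n-1}/p_{n-1}(a_n)-1|\le1/n$ on $B(a_n,L_n)$.
\end{enumerate}
Then $F_n\to F\in X_\omega$, and $F(0)=1$.
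\medskip

\emph{Instability.} Put $b_n=a_n+B_{n-1}$. By conditions (2) and (4) and Lemma~\ref{block}(3), there are constants $c_n$ with
\[
c_nW_{b_n}F(w)=(1+o(1))\,Q_n(B_{n-1}+w)\qquad(|w|\le n).
\]
The right side tends to $1$ whenever $\im w\notin\Z$. So \eqref{amb} holds locally in measure with $H=-2$. By Theorem~\ref{criterion}, $F$ is $L^p\to L^p$ unstable for every $p$.
\medskip

\emph{Absence of ripples.} Suppose that \eqref{ripple} holds along points $\xi_k\to\infty$. By Hurwitz's theorem, the number of zeros of $F$ in $B(\xi_k,L)$ is bounded in $k$ for each $L$. Every point of $\Omega_n=B(a_n,2^{n+6}L_n)$ is within distance $1$ of a zero of order at least $n$. Hence $\dist(\xi_k,\bigcup_n\Omega_n)\to\infty$.

Fix $w_0$ with $H(w_0)\ne0$, and put $z=\xi_k+w_0$. For large $k$, the function $F$ has no zeros in $B(z,\delta)$, with $\delta>0$ fixed. Taking logarithmic derivatives in \eqref{ripple} gives
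\begin{equation}\label{logder}
F'(z)/F(z)=\bar z+O(1).
\end{equation}
On the other hand, $E_n$ has at most $4L_na_n$ zeros $z_j$. They satisfy $|z_j|\ge a_n/2$ and, since $z\notin\Omega_n$, $|z-z_j|\ge2^{n+5}L_n$. Thus
\[
\Big|\frac{E_n'(z)}{E_n(z)}\Big|\le\sum_j\frac{|z|}{|z_j||z-z_j|}\le2^{-n-2}|z|.
\]
The zeros $\zeta$ of all the factors $Q_n(\cdot-a_n)$ satisfy $\sum1/|\zeta|<\infty$, and
\[
\frac1{|z-\zeta|}\le\min\Big(\frac1\delta,\ \frac{1+|z|/\delta}{|\zeta|}\Big).
\]
By dominated convergence, they contribute $o(|z|)$ to $F'/F$. Altogether $|F'(z)/F(z)|\le|z|/4+o(|z|)$, which contradicts \eqref{logder}. So $F$ has no ripples, and $h(F)>0$ by Theorem~\ref{cheeger}.
\medskip

For $d>1$, write $z=(z_1,z')$ and use $F(z_1)$. The instability argument is unchanged. The modulus of the Gabor transform is $u(z_1)e^{-|z'|^2/2}$. For $L\ge2$, a point $a$ as in the definition of ripples must have $|a'|\le2$. So ripples in $\C^d$ would give ripples in $\C$.
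\end{proof}

\end{document}
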